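# Resonant bifurcations without arithmetic conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider analytic dynamical systems depending on real parameters, near an equilibrium whose eigenvalues may satisfy arbitrary resonance relations. Under two conditions on the linear part alone, we prove that solutions preserving these resonances bifurcate at every small amplitude. For imaginary eigenvalues they are quasi-periodic. No arithmetic condition, symmetry or non-degeneracy of the nonlinear terms is required, and multiple eigenvalues and Jordan blocks are allowed. For $n$ distinct imaginary eigenvalues of rational rank $d\ge2$, the least number of parameters that guarantees the bifurcation is $n-d+1$; Cicogna's theorem uses $n-1$. We also show that the convergence asserted in that theorem can fail in the presence of small divisors. It is restored by a detuning of the frequencies, for which we find the optimal exponent.

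## 1. Introduction

We study real analytic systems
$$\dot u=f(u,\lambda)=A(\lambda)u+F(u,\lambda),\qquad u\in\mathbb R^n,\quad\lambda\in\mathbb R^p,\quad F=O(|u|^2),\tag{1}$$
and look for small solutions that keep the resonances among the eigenvalues of $A_0=A(0)$.

The main result of Cicogna [1, Theorem 2] (see also [2]) concerns distinct eigenvalues, real or purely imaginary, that satisfy Bruno's Condition $\omega$ [3,4]. It uses $n-1$ parameters and the non-vanishing of a determinant $\det D$. The parameters are chosen so that the normal form satisfies Bruno's Condition A, and the normalizing transformation is claimed to converge on the resulting manifold. This would give solutions whose exponents are exactly proportional to the eigenvalues.

For commensurable eigenvalues, which include all the worked examples of [1], such solutions exist. In general they need not (Example 1). We prove the following results instead.

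- **Existence.** Two conditions on $A(\lambda)$ give bifurcating solutions at every small amplitude, for every $F$ and without Condition $\omega$ (Theorem 1).
- **The setting of [1].** Both conditions follow from $\det D\neq0$. The formal solution of [1] is the asymptotic expansion of true solutions. For Diophantine eigenvalues of exponent $\tau$, the detuning needed is at most $\exp(-\epsilon^{-\beta})$ at amplitude $\epsilon$, for any $\beta<1/\tau$. The exponent $1/\tau$ is optimal (Theorem 2 and Remark 2).
- **Necessity.** For distinct imaginary eigenvalues, the second condition is necessary once the first holds, and our parameter count is optimal (Theorem 3).

There are two lines of earlier work. The first concerns analyticity of the set where Condition A holds. Bruno [4] asserted it for commensurable eigenvalues and, under Condition $\omega$, for a set that is in general smaller. Related questions are treated by Stolovitch [5] and by Martín-Vega and Panazzolo [6], both under Condition $\omega$. The latter paper deals with fields preserving the coordinate hyperplanes and reviews the history. We use none of these results.

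The second line is KAM theory with parameters. Moser's modifying terms [7] and their developments [8–10] give persistence of tori, including tori with degenerate Floquet matrices. Applications to bifurcation from an equilibrium, such as [11,12], rely on non-degeneracy of nonlinear normal form coefficients. For instance, the rescaled normal eigenvalues in [12] must be bounded away from zero. Corsi and Gentile [13] remove such hypotheses for certain forced rotators with Bruno frequencies.

Our tools come from this second line. We combine Newton's method with reduction of the variational equation, as in [14], and use the non-degeneracy condition and determinant estimates of Rüssmann [15]. Treating the parameters as additional variables follows [1]. To our knowledge, the bifurcation theorem with hypotheses on the linear part only, and the two optimality statements, are new.

## 2. Basic assumptions and preliminaries

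Let $P_\sigma$ be the spectral projections of $A_0$, with $P_\sigma=0$ if $\sigma$ is not an eigenvalue. Let $N=A_0-\sum\sigma P_\sigma$ be the nilpotent part. Choose a set of eigenvalues closed under conjugation, and let $\Lambda\subset\mathbb C$ be the additive group it generates, of rank $d$. Put
$$P=\sum_{\sigma\in\Lambda}P_\sigma,\qquad E=P\,\mathbb R^n,\qquad E_0=E\cap\ker N .$$
Fix a real projection $\Pi$ of $E$ onto $E_0$ and a vector $0\ne\xi\in E_0$. If $A_0$ is semisimple and all eigenvalues are chosen, then $E=E_0=\mathbb R^n$ and $\Pi=I$.

**Exponents.** Let $H$ be the space of homomorphisms $\nu:\Lambda\to\mathbb C$ with $\nu(\bar k)=\overline{\nu(k)}$. It is a real form of $\mathrm{Hom}(\Lambda,\mathbb C)$, of dimension $d$, and it contains the inclusion $\nu_0(k)=k$. The numbers $\nu(\sigma)$ satisfy every integer relation that the $\sigma$ satisfy, and no other if $\nu$ is injective.

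Extend $\nu$ linearly to $\Lambda_{\mathbb R}=\Lambda\otimes\mathbb R\simeq\mathbb R^d$. Fix a conjugation-invariant norm $\|\cdot\|$ on $\Lambda_{\mathbb R}$ with $\|k\|\ge1$ for $0\neq k\in\Lambda$.

**Series.** We use series $U=\sum_{k\in\Lambda}U_ke_k$, with $e_ke_l=e_{k+l}$, and the Banach algebra norms
$$|U|_s=\sum|U_k|e^{s\|k\|},\qquad |U|'_s=\sum(1+\|k\|)|U_k|e^{s\|k\|}.$$
Define $\partial_\nu e_k=\nu(k)e_k$ and $U^*=\sum\overline{U_k}\,e_{\bar k}$, and call $U$ real if $U=U^*$. The resonant part of a vector series is $\pi U=\sum_{\sigma\in\Lambda}P_\sigma U_\sigma$.

We rescale by putting $f_\epsilon(U,\lambda)=\epsilon^{-1}f(\epsilon U,\lambda)$, which is analytic also at $\epsilon=0$. For $y=(U,\lambda,\nu)$ let
$$\Phi(y)=\partial_\nu U-f_\epsilon(U,\lambda).$$
At $\epsilon=0$ this vanishes at $y^\circ=(U^\circ,0,\nu_0)$, where $U^\circ=\sum_{\sigma\in\Lambda}P_\sigma\xi\,e_\sigma$.

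Fix $s>0$. A **bifurcating solution of amplitude $\epsilon\xi$** is a real triple $y$, close to $y^\circ$ in $|\cdot|_s$, such that $\Phi(y)=0$, $\Pi\pi U=\xi$, and $\nu$ is injective. It gives the real solution
$$u(t)=\epsilon\sum_{k\in\Lambda}U_k\,e^{\nu(k)t}\tag{2}$$
of (1). If $\Lambda\subset i\mathbb R$, this solution is defined for all $t$ and is quasi-periodic with $d$ independent frequencies. Otherwise the series converges on an interval $|t|<cs$, and $s$ may be chosen as large as we wish.

Our first assumption is a transversality condition of the Crandall–Rabinowitz kind [16].

**Condition T.** *The linear map $\mathcal D:\ker\Pi\times\mathbb R^p\times H\to E$,*
$$\mathcal D(w,\mu,\eta)=Nw+\sum_{\sigma\in\Lambda}P_\sigma\big(A'(0)\mu-\eta(\sigma)\big)P_\sigma\xi,$$
*is onto.*

Assume this until the end of Section 5. It forces $P_\sigma\xi\ne0$ for every eigenvalue $\sigma\in\Lambda$. The kernel of $\mathcal D$ has dimension $q=p+d-\dim E_0$. It projects injectively to $\mathbb R^p\times H$, because $N$ is injective on $\ker\Pi$. Choose a linear map $\ell:\mathbb R^p\times H\to\mathbb R^q$ that induces an isomorphism on this kernel. We shall solve
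$$\Phi(y)=0,\qquad \Pi\pi U=\xi,\qquad \ell(\lambda,\nu-\nu_0)=\delta,\tag{3}$$
and we call $\delta\in\mathbb R^q$ the *detuning*. All linear maps are extended to the complexifications.

**The suspended variational equation.** Write an increment of $y$ as $x=(V,b)$, with $b=(\mu,\eta)$ constant. Let $r=n+p+d$ and define the $r\times r$ matrix
$$\mathcal L(y)=\begin{pmatrix}\partial_Uf_\epsilon&Y\\0&0\end{pmatrix},\qquad Yb=(\partial_\lambda f_\epsilon)\mu-\partial_\eta U .$$
Then $(\Phi'(y)x,0)=\partial_\nu x-\mathcal L(y)x$. The linearization of the last two conditions in (3) is $\mathcal Nx=(\Pi\pi V,\ell b)$.

Let $\mathfrak g$ be the algebra of $r\times r$ matrices whose last $p+d$ rows vanish. For a series $Q$ with values in $I+\mathfrak g$ and a constant $B\in\mathfrak g$, put
$$R(y,Q,B)=\partial_\nu Q-\mathcal L(y)Q+QB .$$
This series has values in $\mathfrak g$. Direct computation gives
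$$\partial_\nu(Qz)-\mathcal L(y)Qz=Q(\partial_\nu z-Bz)+Rz,\tag{4}$$
$$R\big(y,Q(I+W),B+B'\big)=R\,(I+W)+Q\big(\partial_\nu W-[B,W]+B'+WB'\big),\tag{5}$$
where $R=R(y,Q,B)$ on the right-hand sides.

**Lemma 1.** *At $\epsilon=0$ there are $Q^\circ$ and $B^\circ$ with $R(y^\circ,Q^\circ,B^\circ)=0$, such that:*

*(i) $Q^\circ$ and its inverse are finite sums;*

*(ii) $k-B^\circ$ and $k-\operatorname{ad}B^\circ$ are invertible for $0\ne k\in\Lambda$;*

*(iii) the map $\mathcal T(Q,B):z\mapsto(Bz,\mathcal N(Qz))$, from $\mathbb C^r$ to $\mathbb C^n\times E_0^{\mathbb C}\times\mathbb C^q$, is invertible at $(Q^\circ,B^\circ)$.*

*Proof.* For each eigenvalue $\sigma$ choose $k_\sigma\in\Lambda$ so that $\sigma-k_\sigma$ depends only on the class $\sigma+\Lambda$ and vanishes when $\sigma\in\Lambda$. Put
$$\Theta=\sum P_\sigma e_{k_\sigma},\qquad \tilde A=A_0-\sum k_\sigma P_\sigma .$$
Then $\partial_{\nu_0}\Theta=A_0\Theta-\Theta\tilde A$. Zero is an eigenvalue of $\tilde A$, and no two eigenvalues of $\tilde A$ differ by a nonzero element of $\Lambda$.

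Write $\Theta^{-1}Y(y^\circ)=\sum X_ke_k$, a finite sum, and let $Z=\sum_{k\ne0}(k-\tilde A)^{-1}X_ke_k$. The matrices
$$Q^\circ=\begin{pmatrix}\Theta&\Theta Z\\0&I\end{pmatrix},\qquad B^\circ=\begin{pmatrix}\tilde A&X_0\\0&0\end{pmatrix}$$
satisfy $R=0$, (i) and (ii).

In (iii) the dimensions agree, so let $(v,b)$ be in the kernel. For any vector series $V$ we have $\pi(\Theta V)=PV_0$. Hence $\mathcal N(Q^\circ(v,b))=(\Pi Pv,\ell b)=0$. Also $PX_0b=\pi(Y(y^\circ)b)$, so
$$0=P(\tilde Av+X_0b)=\mathcal D(Pv,b).$$
By the choice of $\ell$, we get $Pv=0$ and $b=0$. Since $\tilde A$ is invertible on $\ker P$, also $v=0$. •

**Lemma 2.** *Problem (3) has a unique formal solution $\hat y(\epsilon,\delta)$, a power series with constant term $y^\circ$ whose coefficients are finite sums. It is real. There are formal series $\hat Q,\hat B$ of the same kind, with constant terms $Q^\circ,B^\circ$, such that $R(\hat y,\hat Q,\hat B)=0$.*

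*Proof.* At each total degree we must solve $\Phi'(y^\circ)x=$ a known finite sum, with $\mathcal Nx$ prescribed. Put $x=Q^\circ z$ and use (4). Lemma 1(ii) determines the $z_k$ with $k\neq0$, whose last $p+d$ components vanish. Lemma 1(iii) then determines $z_0$. Reality follows from uniqueness.

Next put $\hat Q=Q^\circ(I+W)$. By (5), at each degree we must solve
$$\partial_{\nu_0}W-[B^\circ,W]+B'=\text{a known finite sum with values in }\mathfrak g .$$
Let $B'$ be the zero mode of the right-hand side, and use Lemma 1(ii) for the other modes. •

The series $\hat y(0,\delta)$ depends on $A(\lambda)$ only. It converges: restricted to the modes $k$ that are eigenvalues, (3) at $\epsilon=0$ is a finite system to which the implicit function theorem applies. It describes parameter values at which $A(\lambda)$ keeps the resonances of $A_0$, with eigenvalues $\hat\nu(0,\delta)(\sigma)$. Our second assumption is of Rüssmann's type.

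**Condition R.** *For every $0\ne\kappa\in\Lambda_{\mathbb R}$, the function $\delta\mapsto\hat\nu(0,\delta)(\kappa)$ is not identically zero.*

Another choice of $\ell$ only reparametrizes $\delta$, so it does not affect this condition.

## 3. The discrete case, and the effect of small divisors

Suppose first that $\Lambda$ is discrete, as happens for commensurable eigenvalues. Then $|k|\ge c\|k\|$, and Condition R holds automatically. The inverse of $(\Phi'(y^\circ),\mathcal N)$ constructed in Lemma 2 is bounded from $|\cdot|_s$ to $|\cdot|'_s$. By the implicit function theorem, $\hat y$ converges and solves (3) for all small $\epsilon$ and $\delta$. This is the classical Lyapunov–Schmidt argument [17], and it covers the stationary and Hopf bifurcations.

With small divisors the situation is different.

*Example 1.* Let $\omega>0$ be irrational. On $\mathbb C^3=\mathbb R^6$ consider
$$\dot z_1=(i+\lambda_1)z_1,\qquad \dot z_2=(i\omega+\lambda_2+i\lambda_3)z_2,\qquad \dot w=(2i+\lambda_4+i\lambda_5)w+\Gamma(z),\tag{6}$$
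$$\Gamma(z)=\sum_{h\in\mathbb Z^2,\ |h|\ge2}z_1^{[h_1]}z_2^{[h_2]} .$$
Here $|h|=|h_1|+|h_2|$, and $z^{[j]}$ means $z^j$ for $j\ge0$ and $\bar z^{-j}$ for $j<0$. The eigenvalues $\pm i,\pm i\omega,\pm2i$ are distinct and resonant, and $p=n-1$. The vector $(i,i\omega,2i)$ and the five derivatives of the eigenvalues form a real basis of $\mathbb C^3$, so $\det D\neq0$. For $\omega=\sqrt2$, Condition $\omega$ holds too. Thus all hypotheses of [1, Theorem 2] are met.

Take $\xi=(1,1,i)$. For a bifurcating solution, the first two equations give
$$\lambda_1=\lambda_2=0,\qquad z_1=\epsilon e^{it},\qquad z_2=\epsilon e^{i(\omega+\lambda_3)t}.$$
Let $W_h$ be the coefficient of $w/\epsilon$ at the mode $ih_1+ih_2\omega$. The mode $h=(2,0)$ has $W_h=i$, which forces $\lambda_4=0$ and $\lambda_5=\epsilon$. The other modes with $|h|\ge2$ satisfy
$$i\,(c_h+h_2\lambda_3-\epsilon)\,W_h=\epsilon^{|h|-1},\qquad c_h=h_1-2+h_2\omega .\tag{7}$$

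The exponents are proportional to the eigenvalues exactly when $\lambda_3=0$. In that case $W_h$ has a pole at $\epsilon=c_h$. These poles are dense in $\mathbb R$, so the formal solution diverges.

The only resonant term of $\Gamma$ is $z_1^2$, so the manifold of [1] is given by $\lambda_1=\lambda_2=\lambda_3=0$ and $(\lambda_4+i\lambda_5)w+z_1^2=0$. It contains the point $\epsilon\xi$ with $\lambda=(0,0,0,0,\epsilon)$. But when $\epsilon=c_h$, the function $e^{-i(2+\epsilon)t}\,\Gamma(z(t))$ has nonzero mean whenever $z_1z_2\neq0$. Every such solution of (6) is therefore unbounded, and the normalizing transformation cannot converge on that manifold. ◇

So one cannot ask for exact frequency ratios at every amplitude. We now show that an arbitrarily flat detuning removes the obstruction.

## 4. A general result

Let $\mathbb B_\epsilon=\{\delta\in\mathbb R^q:|\delta|\le\epsilon\}$, with Lebesgue measure (counting measure if $q=0$). A subscript $[M]$ denotes truncation at total degree $M$ in $(\epsilon,\delta)$.

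**Theorem 1.** *Assume Conditions T and R, and fix $s>0$ and an integer $M\ge1$. For every sufficiently small $\epsilon>0$ there is a compact set $G_\epsilon\subset\mathbb B_\epsilon$ with*
$$\operatorname{meas}(\mathbb B_\epsilon\setminus G_\epsilon)\le\epsilon^M$$
*and the following property. For each $\delta\in G_\epsilon$, system (1) has a bifurcating solution $y$ of amplitude $\epsilon\xi$ and detuning $\delta$, with*
$$|y-\hat y_{[M]}(\epsilon,\delta)|_s\le\epsilon^M .$$
*The variational equation along this solution is reducible to constant complex coefficients.*

*Proof.* The divisors are controlled by
$$\Delta_k(\nu,B)=\det\big(\nu(k)-B\big)\,\det\big(\nu(k)-\operatorname{ad}B\big),$$
a monic polynomial of degree $m=r+r^2$ in $\nu(k)$. For bounded $\nu$ and $B$, and $k\neq0$, Cramer's rule gives
$$\big|(\nu(k)-B)^{-1}\big|+\big|(\nu(k)-\operatorname{ad}B)^{-1}\big|\le C\|k\|^m/|\Delta_k| .\tag{8}$$
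The same bound holds for $1/|\nu(k)|$, because $0$ is an eigenvalue of every $B\in\mathfrak g$.

*Step 1: constants.* By Condition R, the function $\big(\hat\nu(0,\delta)(\kappa)\big)^m$ is not identically zero for any unit vector $\kappa\in\Lambda_{\mathbb R}$. By compactness of the unit sphere there are $J\geq1$ and $c_0>0$ such that:

(∗) for each unit $\kappa$, this function has at $\delta=0$ a derivative of some order $i$, $0\le i\le J$, in some real unit direction, of modulus at least $c_0$.

Put $a=1/(18J)$ and choose an integer $L\ge 2J(M+1)/a$. For $j\ge0$ define
$$\vartheta_j=\epsilon^{L(3/2)^j},\qquad\gamma_j=\vartheta_j^{a},\qquad\rho_j=\gamma_j^3,$$
$$s_j=s+\frac1{j+1},\qquad K_j=(j+1)(j+2)\log\frac1{\vartheta_j}.$$
Deleting the modes with $\|k\|>K_j$ from a series $V$ costs at most $\vartheta_j|V|_{s_j}$ in the norm $|\cdot|_{s_{j+1}}$.

Below, $C$ denotes constants independent of $j$ and $\epsilon$, and $X\lesssim X'$ means $X\le CK_j^CX'$. For any fixed $C,c>0$ and small $\epsilon$, we have $CK_j^C\le\vartheta_j^{-c}$ for all $j$.

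*Step 2: the induction.* We construct compact sets $\mathbb B_\epsilon=G_0\supset G_1\supset\cdots$ and functions $y^{(j)},Q^{(j)},B^{(j)}$ of $\delta$. They are holomorphic on the complex $\rho_j$-neighbourhood $\Omega_j$ of $G_j$ and satisfy there:

(a) $y^{(j)}$ is real for real $\delta$ and obeys the last two equations of (3);

(b) $|\Phi(y^{(j)})|_{s_j}+|R(y^{(j)},Q^{(j)},B^{(j)})|_{s_j}\le\vartheta_j$;

(c) for $j\geq1$, the triple differs from the preceding one by at most $\vartheta_{j-1}^{1/2}$ in $|\cdot|'_{s_j}$.

For $j=0$ take $\hat y_{[L]},\hat Q_{[L]},\hat B_{[L]}$. Since $\rho_0\le\epsilon$, their errors are $O(\epsilon^{L+1})$, so (a) and (b) hold for small $\epsilon$.

By (c), all triples stay within $C\epsilon$ of $(y^\circ,Q^\circ,B^\circ)$. Therefore $Q^{-1}$ and $\mathcal T(Q,B)^{-1}$ are uniformly bounded. So are the first two derivatives of $\Phi$ and $R$, viewed as maps from the primed to the unprimed norms.

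Given step $j$, define
$$G_{j+1}=\big\{\delta\in G_j:\ |\Delta_k(\nu^{(j)},B^{(j)})|\ge\gamma_j\ \text{ for }0<\|k\|\le K_j\big\}.$$
On $\Omega_j$ these determinants are bounded by $CK_j^m$, and $\rho_{j+1}/\rho_j=\gamma_j^{3/2}$. By Cauchy's estimate their moduli are at least $\gamma_j/2$ on $\Omega_{j+1}$. By (8), all the inverses needed below are $\lesssim1/\gamma_j$ there. We now work on $\Omega_{j+1}$ and omit the index $j$.

*Step 3: correction of the solution.* Let $h=-Q^{-1}(\Phi(y),0)$, whose last $p+d$ components vanish. Put
$$z_k=(\nu(k)-B)^{-1}h_k\quad(0<\|k\|\le K),\qquad z_k=0\quad(\|k\|>K).$$
Using $\mathcal T(Q,B)^{-1}$, choose $z_0$ so that $-Bz_0=h_0$ and $\mathcal N(Qz)=0$. Then $x=Qz$ has constant last components, and $|x|'_{s_j}\lesssim\vartheta/\gamma$. By (4),
$$\big(\Phi(y)+\Phi'(y)x,\,0\big)=Rz-Qh_{>K},$$
where $h_{>K}$ is the part of $h$ with $\|k\|>K$. The right-hand side is $\lesssim\vartheta^2/\gamma$ in $|\cdot|_{s_{j+1}}$.

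Extend $*$ to increments as the conjugation fixing the real ones. It is an isometry that commutes with $\Phi$ and $\mathcal N$, and $y(\bar\delta)^*=y(\delta)$. Hence $x(\bar\delta)^*$ obeys the same estimates as $x(\delta)$. Put
$$y_+(\delta)=y(\delta)+\tfrac12\big(x(\delta)+x(\bar\delta)^*\big).$$
Then $y_+$ satisfies (a), and Taylor's formula gives $|\Phi(y_+)|_{s_{j+1}}\lesssim\vartheta^2/\gamma^2$.

*Step 4: correction of the reduction.* The series $R_1=R(y_+,Q,B)$ satisfies $|R_1|_{s_j}\lesssim\vartheta/\gamma$. Let $h'=-Q^{-1}R_1$, which has values in $\mathfrak g$, and put
$$B'=h'_0,\qquad W=\sum_{0<\|k\|\le K}(\nu(k)-\operatorname{ad}B)^{-1}h'_k\,e_k .$$
Both have values in $\mathfrak g$, and $|B'|+|W|'_{s_j}\lesssim\vartheta/\gamma^2$. Set $Q_+=Q(I+W)$ and $B_+=B+B'$. By (5),
$$R(y_+,Q_+,B_+)=R_1W+Q\big(\partial_{\nu_+-\nu}W+WB'-h'_{>K}\big),$$
which is $\lesssim\vartheta^2/\gamma^3$ in $|\cdot|_{s_{j+1}}$.

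The new errors are thus $\lesssim\vartheta^{2-3a}$, and the increments are $\lesssim\vartheta^{1-2a}$. As $a\le1/18$, properties (b) and (c) hold at step $j+1$.

*Step 5: the excluded set.* Take a smooth cutoff equal to $1$ on $G_{j+1}$, supported within distance $\rho_{j+1}/2$ of it, with derivatives of order $i$ bounded by $C\rho_{j+1}^{-i}$. Multiply the increment of $(\nu,B)$ from step $j$ to step $j+1$ by this cutoff. By Cauchy's estimate, the product has $C^J$ norm at most
$$C\vartheta_j^{1/2}\rho_{j+1}^{-J}=C\vartheta_j^{1/4}.$$
Summing these products extends $(\nu^{(j)},B^{(j)})$ from $G_j$ to $\mathbb B_\epsilon$. As $\epsilon\to0$, the derivatives of order at most $J$ of the extensions tend to those of $(\hat\nu(0,\cdot),\hat B(0,\cdot))$ at $\delta=0$. The convergence is uniform in $j$ and in $\delta\in\mathbb B_\epsilon$.

For these extensions and $\kappa=k/\|k\|$,
$$\|k\|^{-m}\Delta_k=\big(\nu^{(j)}(\kappa)\big)^m+O(1/\|k\|)\quad\text{in }C^J .$$
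So by (∗) there is a constant $K_*$ with the following property for small $\epsilon$. If $\|k\|\ge K_*$, then for some constant $\zeta$ of modulus one, a fixed directional derivative of $\operatorname{Re}(\zeta\|k\|^{-m}\Delta_k)$, of order $i\le J$, is at least $c_0/2$ throughout $\mathbb B_\epsilon$. The finitely many $k$ with $0<\|k\|<K_*$ exclude nothing, since $\Delta_k(\nu_0,B^\circ)\neq0$ by Lemma 1(ii).

We use the standard sublevel estimate (see [15]): if $\varphi$ is real and $|\varphi^{(i)}|\ge c$ on an interval, with $i\geq1$, then
$$\operatorname{meas}\{|\varphi|\le\gamma\}\le C_i(\gamma/c)^{1/i}.$$
When $i=0$ our sublevel set is empty. By Fubini's theorem,
$$\operatorname{meas}(G_j\setminus G_{j+1})\le CK_j^d\gamma_j^{1/J}\le\vartheta_j^{a/(2J)} .\tag{9}$$
Let $G_\epsilon=\bigcap G_j$. Its complement in $\mathbb B_\epsilon$ has measure at most $2\epsilon^{La/(2J)}\le\epsilon^M$.

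*Step 6: the limit.* For $\delta\in G_\epsilon$ the triples converge in $|\cdot|'_s$. The limit $y$ is a real solution of (3), and $R(y,Q,B)=0$. The upper left block of this identity is the asserted reducibility. Moreover,
$$|y-\hat y_{[M]}|_s\le2\vartheta_0^{1/2}+C\epsilon^{M+1}\le\epsilon^M .$$
Finally, let $k\neq0$ and take $j$ with $K_j\ge\|k\|$. Then $|\nu^{(j)}(k)|\ge\gamma_j/(CK_j^m)$, whereas $|\nu(k)-\nu^{(j)}(k)|\le CK_j\vartheta_j^{1/2}$. Hence $\nu(k)\ne0$, and $\nu$ is injective. •

**Corollary 1.** *Under Conditions T and R, there is a bifurcating solution $y(\epsilon)$ of amplitude $\epsilon\xi$ for every small $\epsilon>0$, with asymptotic expansion $\hat y(\epsilon,0)$. If $\Lambda\subset i\mathbb R$, then, uniformly for all $t\in\mathbb R$,*
$$u(t)=\epsilon\sum_{\sigma\in\Lambda}e^{\nu(\sigma)t}P_\sigma\xi+O(\epsilon^2).$$

*Proof.* For $M>q\geq1$, the set $G_\epsilon$ contains a point with $|\delta|\le C\epsilon^{M/q}$. For $q=0$ it contains $\delta=0$. Let $M$ tend to infinity sufficiently slowly as $\epsilon\to0$. •

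*Remark 1.* Eigenvalues outside $\Lambda$ require no parameters and no hypotheses. They may lie on the imaginary axis and be resonant among themselves. ◇

## 5. The case of $n-1$ parameters, and degenerate eigenvalues

We return to the setting of [1], but allow multiple and arbitrary complex eigenvalues. Put
$$\bar A_l=\sum_\sigma P_\sigma\,\frac{\partial A}{\partial\lambda_l}(0)\,P_\sigma .$$

**Theorem 2.** *Let $A_0$ be semisimple, let $\Lambda$ be generated by all its eigenvalues, and let $p=n-1$. Suppose that $\xi\in\mathbb R^n$ satisfies*
$$\det\big(A_0\xi,\ \bar A_1\xi,\ \dots,\ \bar A_{n-1}\xi\big)\ne0.\tag{10}$$
*Then for every small $\epsilon>0$ there is a bifurcating solution of amplitude $\epsilon\xi$, asymptotic to $\hat y(\epsilon,0)$, with*
$$\nu=\alpha\nu_0+\delta,\qquad\alpha=1+O(\epsilon),\qquad \delta=O(\epsilon^M)\ \text{ for every }M .$$
*Suppose in addition that $|k|\ge c\|k\|^{-\tau}$ for all $0\neq k\in\Lambda$, with $c,\tau>0$. Then, for any given $\beta<1/\tau$, the solutions can be chosen with*
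$$|\delta|\le\exp(-\epsilon^{-\beta}).$$

*Proof.* We have $\mathcal D(0,\mu,\nu_0)=\sum\mu_l\bar A_l\xi-A_0\xi$. So (10) implies Condition T, with $q=d-1$. Choose a complement $H'$ of $\mathbb R\nu_0$ in $H$, and let $\ell(\mu,\eta)$ be the $H'$-component of $\eta$. By (10), $\ell$ is injective on $\ker\mathcal D$. The last equation of (3) now reads $\nu=\alpha\nu_0+\delta$, with $\delta\in H'$.

If $\hat\alpha(0,\delta)\nu_0(\kappa)+\delta(\kappa)\equiv0$, then $\delta=0$ gives $\nu_0(\kappa)=0$. Hence every element of $H$ vanishes at $\kappa$, and $\kappa=0$. So Condition R holds, and Corollary 1 gives the first assertion.

For the second assertion we may assume $q\ge1$, and we return to the proof of Theorem 1. Here $\tilde A=0$, so the upper left block of $B^{(j)}$ is $O(\epsilon)$. All eigenvalues of $B^{(j)}$ and of $\operatorname{ad}B^{(j)}$ are therefore $O(\epsilon)$, uniformly in $j$.

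Let $|\delta|\le\epsilon^{2+1/\tau}$ and $0<\|k\|\le c'\epsilon^{-1/\tau}$. Then $\nu^{(j)}(k)=\alpha^{(j)}k+O(\epsilon^2)$, with $\alpha^{(j)}=1+O(\epsilon)$. If $c'$ is small, each linear factor of $\Delta_k$ has modulus at least $\frac c4\|k\|^{-\tau}$. Consequently no such $\delta$ is excluded as long as $K_j\le c'\epsilon^{-1/\tau}$.

Fix $\beta<\beta'<1/\tau$, and let $j$ be the first index with $K_j>c'\epsilon^{-1/\tau}$. Since
$$K_j\le C\log(1/\vartheta_j)\,\big(\log\log(1/\vartheta_j)\big)^2,$$
we have $\log(1/\vartheta_j)\ge\epsilon^{-\beta'}$ for small $\epsilon$. By (9), the measure excluded from this index on is at most $2\exp(-a\epsilon^{-\beta'}/(2J))$. This is smaller than the volume of the ball $|\delta|\le\exp(-\epsilon^{-\beta})$, so that ball meets $G_\epsilon$. We conclude as in Corollary 1. •

For distinct eigenvalues, the determinant (10) computed in an eigenbasis is $\xi_1\cdots\xi_n\det D$, where $D$ is the matrix of [1]. By uniqueness, $\hat y(\epsilon,0)$ is the formal solution of [1], provided the normalizing transformation is taken without resonant terms.

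For multiple eigenvalues, [1, Theorem 3] assumes a symmetry that removes the degeneracy. Theorem 2 needs no symmetry, and uses the same $n-1$ parameters.

*Remark 2.* The exponent $1/\tau$ cannot be increased. Given $\tau\ge1$, choose $\omega$ in Example 1 Diophantine of exponent $\tau$, with $0<c_h\le C|h|^{-\tau}$ for infinitely many $h$. Such numbers are obtained from continued fractions, and $\omega=\sqrt2$ serves for $\tau=1$.

The detuning in that example is $\lambda_3$. At $\epsilon=c_h$, equation (7) and the boundedness of $W_h$ give $|h_2\lambda_3|\ge\epsilon^{|h|-1}/C$. Since $|h|\le C\epsilon^{-1/\tau}$, every bifurcating solution at these amplitudes has
$$|\lambda_3|\ge\exp\big(-C\epsilon^{-1/\tau}\log(1/\epsilon)\big).$$
◇

## 6. Final remarks on the role of Condition R

In this section $A_0$ has distinct nonzero imaginary eigenvalues $\sigma_j,\bar\sigma_j$, for $j=1,\dots,n/2$. They generate $\Lambda$, and all components of $\xi$ in the eigenbasis are nonzero. Condition T is no longer a standing assumption.

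Let $\sigma(\lambda)\in\mathbb C^{n/2}$ be the vector of the continued eigenvalues $\sigma_j(\lambda)$. Define
$$\iota\nu=(\nu(\sigma_j))_j,\qquad\Psi(\lambda,\nu)=\iota\nu-\sigma(\lambda).$$
The real linear map $\iota$ is injective. Condition T says that $\Psi$ is a submersion at $(0,\nu_0)$. When it holds, $(\hat\lambda,\hat\nu)(0,\delta)$ parametrizes the zero set of $\Psi$ near that point.

**Theorem 3.** *Suppose that one of the following holds:*

*(i) $p<n-d$;*

*(ii) $p=n-d$ and $d\ge2$;*

*(iii) Condition T holds and Condition R fails.*

*Then for any sequence $\epsilon_i\downarrow0$ there is an analytic nonlinearity $F$ such that (1) has no bifurcating solution of amplitude $\epsilon_i\xi$ for large $i$.*

*Proof.* Diagonalize $A(\lambda)$ by $u=S(\lambda)z$, with $S(0)=I$ and $P_\sigma S(\lambda)P_\sigma=P_\sigma$. We choose $F$ so that the system becomes
$$\dot z_j=\big(\sigma_j(\lambda)+\phi_j(|z_1|^2,\lambda)\big)z_j,\qquad\phi(0,\lambda)=0 .$$

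Along a bifurcating solution, $|z_1|^2$ is a quasi-periodic solution of a scalar autonomous equation, so it is constant. Each $z_j$ is then a single exponential. Injectivity of $\nu$, closeness to $y^\circ$ and the amplitude condition give $z_j=\epsilon\xi_je^{\nu(\sigma_j)t}$. With $\varrho_i=\epsilon_i^2|\xi_1|^2$, a solution of amplitude $\epsilon_i\xi$ therefore requires
$$\Psi(\lambda,\nu)=\phi(\varrho_i,\lambda).\tag{11}$$

We use a classical interpolation device. Let $x_l=(\varrho^{(l)},\lambda^{(l)})$ be countably many distinct real points with $\varrho^{(l)}\ne0$, and let $\mathcal S_l$ be dense subsets of a finite-dimensional real vector space. Then some real entire map $\eta$, vanishing at $\varrho=0$, satisfies $\eta(x_l)\in\mathcal S_l$ for all $l$. Indeed, take
$$\eta(x)=\sum_la_l\,\varrho\prod_{l'<l}|x-x_{l'}|^2,$$
where $|\cdot|^2$ is the polynomial sum of squares. Choose the $a_l$ successively so that $\eta(x_l)\in\mathcal S_l$ and the $l$-th term is at most $2^{-l}$ on the complex ball of radius $l$.

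*Cases (i) and (ii).* By Sard's theorem there is $c\in\mathbb C^{n/2}$ such that every $\varrho_ic$ is a regular value of $\Psi$. In case (i) these values are not attained, so $\phi=\varrho c$ makes (11) unsolvable.

In case (ii) the solutions $(\varrho_i,\lambda,\nu)$ of $\Psi=\varrho_ic$ form a countable set. Enumerate them as $(x_l,\nu_l)$. The $x_l$ are distinct because $\iota$ is injective. Since $d\ge2$, the non-injective elements are dense in $H$. So we can choose an $H$-valued $\eta$ for which no $\nu_l+\eta(x_l)$ is injective. With $\phi=\varrho c+\iota\eta$, every solution of (11) has $\nu=\nu_l+\eta(x_l)$ for some $l$, and is therefore not injective.

*Case (iii).* There is $0\neq\kappa\in\Lambda_{\mathbb R}$ such that $\nu(\kappa)=0$ on the local zero set of $\Psi$. By the interpolation device, choose an analytic curve $\kappa(\varrho)$ with $\kappa(0)=\kappa$ and $\kappa(\varrho_i)\in\Lambda\otimes\mathbb Q$ for all $i$. For small $\varrho$, choose an analytic family $O(\varrho)$ of endomorphisms of $\Lambda_{\mathbb R}$ with $O(0)=I$ and $O(\varrho)\kappa(\varrho)=\kappa$.

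Let $\nu_\lambda\in H$ be the image of $\sigma(\lambda)$ under a linear left inverse of $\iota$, and put
$$\phi=\iota\big(\nu_\lambda\circ(O(\varrho)-I)\big).$$
If (11) holds, then $\nu'=\nu-\nu_\lambda\circ(O(\varrho_i)-I)$ satisfies $\Psi(\lambda,\nu')=0$. Hence $\nu'=\nu_\lambda$ and $\nu_\lambda(\kappa)=0$. It follows that $\nu=\nu_\lambda\circ O(\varrho_i)$ vanishes at the nonzero rational vector $\kappa(\varrho_i)$. So $\nu$ is not injective. •

**Corollary 2.** *Say that a family $A(\lambda)$ through $A_0$ forces the bifurcation if, for every analytic $F$, there are bifurcating solutions of every small amplitude $\epsilon\xi$.*

*(a) A family satisfying Condition T forces the bifurcation if and only if it satisfies Condition R.*

*(b) The least number of parameters of a family that forces the bifurcation is $n-1$ if $d=1$, and $n-d+1$ if $d\ge2$.*

*Proof.* Part (a) and the lower bounds in (b) follow from Corollary 1 and Theorem 3. To attain the bounds, complete $\nu_0$ to a basis $\nu_0,\dots,\nu_{d-1}$ of $H$. Let $\mu$ range over a real complement of $\iota H$ in $\mathbb C^{n/2}$, which has dimension $n-d$. Take the diagonal family
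$$\sigma(\mu,\theta)=\mu+\iota\big(\nu_0+\theta\nu_1+\dots+\theta^{d-1}\nu_{d-1}\big),$$
omitting $\theta$ if $d=1$. Then $\Psi$ is a submersion. Its zero set is given by $\mu=0$ and $\nu=\sum\theta^i\nu_i$, so Condition R holds. •

For example, $d\ge2$ oscillators with rationally independent frequencies need $d+1$ parameters, instead of the $2d-1$ used in [1].

One question is left open. Under (10) and Condition $\omega$, must solutions with $\delta=0$ exist for most small amplitudes, whatever the nonlinearity? Example 1 shows only that they can be missing on a dense set of amplitudes.

## References

[1] G. Cicogna, Resonant bifurcations, *J. Math. Anal. Appl.* **241** (2000), 157–180; arXiv:solv-int/9911003.

[2] G. Cicogna and S. Walcher, Convergence of normal form transformations: the role of symmetries, *Acta Appl. Math.* **70** (2002), 95–111.

[3] A. D. Bruno, Analytical form of differential equations, *Trans. Moscow Math. Soc.* **25** (1971) and **26** (1972).

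[4] A. D. Bruno, *Local Methods in Nonlinear Differential Equations*, Springer, Berlin, 1989.

[5] L. Stolovitch, Sur un théorème de Dulac, *Ann. Inst. Fourier* **44** (1994), 1397–1433.

[6] M. Martín-Vega and D. Panazzolo, Bruno ideal and the variety of centers for singular germs of vector fields, arXiv:2602.13527.

[7] J. Moser, Convergent series expansions for quasi-periodic motions, *Math. Ann.* **169** (1967), 136–176.

[8] H. W. Broer, G. B. Huitema and M. B. Sevryuk, *Quasi-Periodic Motions in Families of Dynamical Systems*, Lecture Notes in Math. 1645, Springer, Berlin, 1996.

[9] H. W. Broer, M. C. Ciocci, H. Hanßmann and A. Vanderbauwhede, Quasi-periodic stability of normally resonant tori, *Physica D* **238** (2009), 309–318.

[10] F. Wagener, A parametrised version of Moser's modifying terms theorem, *Discrete Contin. Dyn. Syst. Ser. S* **3** (2010), 719–768.

[11] Yu. N. Bibikov, Bifurcation of a stable invariant torus from an equilibrium, *Math. Notes* **48** (1990), 632–635.

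[12] X. Li and Z. Shang, A KAM-theorem for persistence of quasi-periodic invariant tori in bifurcation theory of equilibrium points, arXiv:1804.00950.

[13] L. Corsi and G. Gentile, Resonant tori of arbitrary codimension for quasi-periodically forced systems, arXiv:1403.2872.

[14] À. Jorba and C. Simó, On quasi-periodic perturbations of elliptic equilibrium points, *SIAM J. Math. Anal.* **27** (1996), 1704–1737.

[15] H. Rüssmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, *Regul. Chaotic Dyn.* **6** (2001), 119–204.

[16] M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, *J. Funct. Anal.* **8** (1971), 321–340.

[17] S.-N. Chow and J. K. Hale, *Methods of Bifurcation Theory*, Springer, New York, 1982.
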